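\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hP}{\hat{\mathbb{P}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Mpek}{M^{\mathrm{Pek}}}
\newcommand{\meff}{m_{\mathrm{eff}}}

\title[Sharp displacement asymptotics for attractive pair potentials]{Sharp asymptotics for the mean square displacement of Brownian paths with attractive pair potentials}
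\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact strong coupling asymptotics of the mean square displacement of Brownian motion with a self-attractive pair potential, uniformly in the length of the path. The potential need not be quasi-concave. We only require a non-degenerate global maximum at the origin and a second moment bound on the Hessian. For quasi-concave potentials without smoothness we remove all logarithms from a bound of Betz, Schmidt and Sellke. As an application we prove the Landau--Pekar formula for regular polaron models, conjectured by My\'sliwy and Seiringer.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian path in $\R^d$ can be made to interact with itself by reweighting Wiener measure $\PP_{[0,T]}$ with a pair potential $W$. This gives the probability measure
\begin{equation}\label{eq:measure}
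\hP_{\alpha,T}(\mathrm{d}x)=\frac1{Z}\exp\Big(\alpha\int_0^T\!\!\int_0^T W(x_t-x_s,|t-s|)\de s\de t\Big)\PP_{[0,T]}(\mathrm{d}x).
\end{equation}
If $W(\cdot,t)$ is largest at the origin, the interaction is attractive. One then wants to know how fast the mean square displacement $m_T(\alpha)=\hP_{\alpha,T}(|x_T-x_0|^2)$ decreases with the coupling $\alpha$, uniformly in $T$. When \eqref{eq:measure} describes a quantum particle coupled to a Bose field, $dT/m_T(\alpha)$ plays for large $T$ the role of the effective mass \cite{Sp87,DS20}.

For the Fr\"ohlich polaron, where $d=3$ and $W(x,t)=\ee^{-t}/|x|$, the answer is now known. Starting from the point process representation of \cite{MV20}, Betz and Polzer \cite{BP23} showed that the mass grows at least like $\alpha^{2/5}$. Sellke \cite{Se24} reached $\alpha^4/(\log\alpha)^6$ with the Gaussian correlation inequality, and the logarithm was removed in \cite{BMSV}. The constant predicted by Landau and Pekar was confirmed by operator methods in \cite{BrSe,Br}.

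Less is known for bounded potentials. Betz, Schmidt and Sellke \cite[Theorem 2.10]{BSS} obtained the bound
\begin{equation}\label{eq:BSS}
m_T(\alpha)\le C\Big(\frac{T(\log\alpha)^3}{\alpha}+\frac{(\log\alpha)^{3/2}}{\sqrt\alpha}\Big)
\end{equation}
when $W(x,t)$ is a decreasing function of $|x|$ which decreases at least quadratically near the origin. Their proof relies on this quasi-concavity. (Their later work \cite{BSS2} concerns interactions of such long range that the path is sub-diffusive.) The potential of a polaron model with ultraviolet cutoff, however, is in general not quasi-concave. For such models My\'sliwy and Seiringer \cite{MS22} proved that the effective mass is at least $c\alpha^{1/4}$. They conjectured that it is asymptotic to $\alpha\Mpek$ with an explicit constant $\Mpek$, and verified a version of this at momenta much larger than $\sqrt\alpha$.

This paper has two aims. The first is to replace \eqref{eq:BSS} by an asymptotic equality, and to do so without quasi-concavity. Theorem \ref{thm:main} states that
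\[
m_T(\alpha)=(1+o(1))\Big(\frac T\alpha\operatorname{tr}\mathsf M^{-1}+\sqrt{\frac2\alpha}\operatorname{tr}\mathsf A_T^{-1/2}\Big)
\]
uniformly for $T$ bounded away from zero, where $\mathsf M$ and $\mathsf A_T$ are explicit integrals of the Hessian of $W$ at $x=0$. The conjecture of My\'sliwy and Seiringer follows (Corollary \ref{cor:polaron}). Theorem \ref{thm:main} assumes two derivatives in $x$, which \cite{BSS} does not. The second aim is therefore to remove the logarithms from \eqref{eq:BSS} under the original hypothesis. This is Theorem \ref{thm:qc}. Repulsive potentials are not treated here.

The difficulty in Theorem \ref{thm:main} is that $T$ may be arbitrarily large compared with $\alpha$. The path then makes many excursions into the region where the energy is not convex, and these excursions interact over long distances. We show that they are rare, by an induction on $T$ whose input is the variance bound on shorter intervals. We integrate out the rest of the path with the Helffer--Sj\"ostrand formula \cite{HS94,NS97}. We then integrate out the excursions cluster by cluster, using a multiscale decomposition of the kind introduced by Fr\"ohlich and Spencer \cite{FS82}.

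Section \ref{sec:results} contains the precise statements. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:qc}, and polaron models are treated in Section \ref{sec:polaron}. A Gaussian computation is left to the appendix.

\section{Definitions and Results}\label{sec:results}

We write $x_{s,t}=x_t-x_s$ and $\mu(f)=\int f\de\mu$, and we identify paths that differ by a constant. The function $W(0,\cdot)$ only affects the normalization in \eqref{eq:measure}, so we work with $U(x,t)=W(0,t)-W(x,t)$. Thus
\[
\hP_{\alpha,T}\propto\ee^{-H}\,\PP_{[0,T]},\qquad H(x)=\alpha\int_0^T\!\!\int_0^TU(x_{s,t},|t-s|)\de s\de t .
\]
Throughout, $U:\R^d\times[0,\infty)\to\R$ is measurable and even in $x$, with $U(0,t)=0$. Evenness is no restriction, since $H$ only depends on the even part of $U$.

\begin{assumption}\label{ass:smooth}
\leavevmode
\begin{enumerate}
\item $U\ge0$, and there are $c_0,\delta>0$ such that $U(x,t)\ge c_0\min(|x|^2,1)$ for all $x$ and all $t\le\delta$.
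\item Each $U(\cdot,t)$ is $C^2$, and $\|\nabla^2U(x,t)\|\le\kappa(t)$ for a non-increasing function $\kappa:[0,\infty)\to[0,\infty)$ with $\int_0^\infty t^2\kappa(t)\de t<\infty$.
\end{enumerate}
\end{assumption}

Such a potential may be anisotropic, bounded or unbounded, and may have any number of local minima. Put
\[
A(t)=\nabla^2U(0,t),\qquad \mathsf M=2\int_0^\infty t^2A(t)\de t,\qquad \mathsf A_T=\int_0^TA(t)\de t .
\]
Then $A(t)\ge0$, and $A(t)\ge2c_0$ for $t\le\delta$. Hence $\mathsf M$ and $\mathsf A_T$ are positive definite.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:smooth}, as $\alpha\to\infty$,
\begin{equation}\label{eq:main}
\hP_{\alpha,T}\big((e\cdot x_{0,T})^2\big)=(1+o(1))\;e\cdot\Big(\frac T\alpha\,\mathsf M^{-1}+\sqrt{\frac2\alpha}\,\mathsf A_T^{-1/2}\Big)e ,
\end{equation}
uniformly in $T\ge\delta$ and in unit vectors $e\in\R^d$.
\end{theorem}

Note that $\delta$ can be decreased at will. The proof compares $\hP_{\alpha,T}$ with the centred Gaussian measure $\GG_{\alpha,T}$ obtained by replacing $U$ with $\frac12x\cdot A(t)x$. On the Cameron--Martin space $\mathcal H$ of paths with square integrable derivative, let
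\[
Q(h,h')=\int_0^T\dot h_t\cdot\dot h'_t\de t+\alpha\int_0^T\!\!\int_0^Th_{s,t}\cdot A(|t-s|)h'_{s,t}\de s\de t,\qquad Q(h)=Q(h,h).
\]
A continuous linear functional $X$ has variance $\GG_{\alpha,T}(X^2)=Q^*(X):=\sup_{h\neq 0}X(h)^2/Q(h)$.

\begin{prop}\label{prop:gauss}
Under Assumption \ref{ass:smooth}, \eqref{eq:main} holds, with the same uniformity, for $\GG_{\alpha,T}$ in place of $\hP_{\alpha,T}$.
\end{prop}

Our second result needs no smoothness and no decay in $t$.

\begin{assumption}\label{ass:qc}
$U(x,t)=u(|x|,t)$, where $u$ is jointly continuous and non-decreasing in its first argument. There are $\rho,\delta>0$ and a bounded, measurable, compactly supported function $a\ge0$ with $\inf_{[0,\delta]}a>0$, such that $r\mapsto u(r,t)-\frac12a(t)r^2$ is non-decreasing on $[0,\rho]$ for every $t$.
\end{assumption}

The hypothesis of \eqref{eq:BSS}, namely \cite[Assumption 2.9]{BSS}, is the case where $a$ is a multiple of the indicator of an interval.

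\begin{theorem}\label{thm:qc}
Under Assumption \ref{ass:qc} there is $C<\infty$ such that, for all $\alpha\ge1$ and $T>0$,
\begin{equation}\label{eq:qc1}
m_T(\alpha)\le C\Big(\frac T\alpha+\frac1{\sqrt{\alpha\min(T,1)}}\Big).
\end{equation}
If $T\ge\delta$ and $\GG_{\alpha,T}$ is defined with $A(t)=a(t)\,\mathrm{Id}$, then moreover
\begin{equation}\label{eq:qc2}
m_T(\alpha)\le\big(1+C\alpha^{-1/2}\big)\,\GG_{\alpha,T}\big(|x_{0,T}|^2\big).
\end{equation}
\end{theorem}

We turn to polaron models. Let $v\in L^2(\R^d)$ be real, radial and non-zero, and let $\omega$ be measurable, radial and almost everywhere positive. Set
\begin{equation}\label{eq:polW}
W(x,t)=\frac12\int v(k)^2\ee^{-\omega(k)t}\cos(k\cdot x)\de k,\qquad
\Mpek=\frac2d\int\frac{|k|^2v(k)^2}{\omega(k)^3}\de k\in(0,\infty].
\end{equation}
This potential belongs to the Fock space Hamiltonian $\frac12(P-P_f)^2+\mathrm d\Gamma(\omega)+\sqrt\alpha(a(v)+a^*(v))$ at total momentum $P$. If $E(P)$ is the bottom of its spectrum, the effective mass is defined by $E(P)=E(0)+|P|^2/(2\meff(\alpha))+o(|P|^2)$.

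\begin{corollary}\label{cor:polaron}
For the potential \eqref{eq:polW},
\[
\lim_{\alpha\to\infty}\ \liminf_{T\to\infty}\frac{\alpha\, m_T(\alpha)}{dT}=\lim_{\alpha\to\infty}\ \limsup_{T\to\infty}\frac{\alpha\, m_T(\alpha)}{dT}=\frac1{\Mpek}.
\]
If in addition $\omega$ is continuous and subadditive with $\inf\omega>0$, then $\meff(\alpha)/\alpha\to\Mpek$.
\end{corollary}

The last statement is \cite[Conjecture 3]{MS22}, in units where the bare mass is one. The conditions on $\omega$ are those under which the effective mass is defined there. The further regularity of $v$ assumed there is not needed.

\begin{remark}
Some lower bound on $T$ is necessary in \eqref{eq:main}, and also in \eqref{eq:BSS}. Indeed, \eqref{eq:CR} below, with a linear $h$, gives $m_T(\alpha)\ge dT/(1+\kappa(0)\alpha T^3)$, which is of order $\alpha^{-1/3}$ at $T=\alpha^{-1/3}$.
\end{remark}

\begin{remark}
For $W=-g(t)|x|^2$ we have $\mathsf M=4\int_0^\infty t^2g(t)\de t\;\mathrm{Id}$. The lower bound for this case in \cite[Proposition 2.11]{BSS} is stated with $2$ in place of $4$. The interaction term in the variational formula used there should carry a factor $2$.
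\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Cells and local norms}\label{sec:cells}

By dominated convergence,
\[
\varpi(r):=\int_0^\infty(1+t^2)\sup_{|x|\le r}\|\nabla^2U(x,t)-A(t)\|\de t\longrightarrow0\qquad(r\to0).
\]
Constants $c,C>0$, error terms $o(1)$, and the meaning of ``$\alpha$ large'' depend only on $d$, $c_0$, $\kappa$, an upper bound on $\varpi$, and the parameters $\eps,\eta$ introduced below. They never depend on $T$. We always take $\alpha\ge1$.

We may assume that $T=N$ is an integer and that $\delta=2$. To see this, let $N=\lceil2T/\delta\rceil$ and $\varsigma=T/N\in[\delta/4,\delta/2]$. The path $\varsigma^{-1/2}x_{\varsigma t}$ on $[0,N]$ has the potential $\varsigma^2U(\sqrt\varsigma x,\varsigma t)$. These potentials satisfy Assumption \ref{ass:smooth} with $\delta=2$ and with common $c_0$, $\kappa$ and bound on $\varpi$. Both sides of \eqref{eq:main} are divided by $\varsigma$.

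For $1\le i\le N$ we call $I_i=[i-1,i]$ a \emph{cell}, and we put $I_i^+=[i-1,i+1]\cap[0,N]$. For a path $h$, let $\bar h_i$ be its mean on $I_i$, and define
\[
\|h\|_i=\sup_{s,t\in I_i}|h_{s,t}|,\qquad
\sigma_i(h)^2=\int_{I_i^+}\!\int_{I_i^+}|h_{s,t}|^2\de s\de t,\qquad
q_i(h)^2=\int_{I_i}|\dot h|^2+\alpha\sigma_i(h)^2 .
\]
Both $\|h-\bar h_i\|_{L^2(I_i)}$ and $|\bar h_{i+1}-\bar h_i|$ are at most $\sigma_i(h)$. Hence
\begin{equation}\label{eq:chain}
\|h-\bar h_i\|_{L^2(I_j)}\le2\sum_{l=\min(i,j)}^{\max(i,j)}\sigma_l(h).
\end{equation}
The interaction between two cells at distance $r$ is controlled by
\[
J(r)=\int_0^\infty(1+t)\kappa(t)\Big(\frac{1+t}{1+t+|r|}\Big)^2\de t .
\]
We have $\int_0^\infty J=\int_0^\infty(1+t)^2\kappa<\infty$. On $[0,\infty)$ the function $J$ decreases, while $(1+r)^2J(r)$ increases. Consequently, for $r\ge0$ and $K\ge1$,
\begin{equation}\label{eq:J}
\frac{c}{(1+r)^2}\le J(r)\le\frac C{1+r},\qquad J(r/K)\le K^2J(r),\qquad J*J\le CJ,
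\end{equation}
where $*$ is convolution on $\Z$. Directly from the definition,
\begin{equation}\label{eq:Jtail}
\int_{(r-2)_+}^\infty(1+t)\kappa(t)\de t\le9J(r).
\end{equation}

\begin{lemma}\label{lem:norms}
For $h,h'\in\mathcal H$, measurable $k\ge0$, and unit vectors $e$,
\begin{gather}
Q(h)\ge c\sum_iq_i(h)^2,\qquad\|h\|_i\le2\alpha^{-1/4}q_i(h),\label{eq:coercive}\\
Q^*(e\cdot x_{s,t})\le C_0\big(\alpha^{-1/2}+|t-s|/\alpha\big),\label{eq:gaussvar}\\
\alpha\iint k(|t-s|)|h_{s,t}|^2\de s\de t\le C\,Q(h)\int_0^\infty(1+t^2)k(t)\de t,\label{eq:relative}\\
\iint\kappa(|t-s|)|h_{s,t}||h'_{s,t}|\de s\de t\le C\sum_{i,j}J(i-j)\sigma_i(h)\sigma_j(h').\label{eq:bilinear}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:coercive} holds because $A\ge2c_0$ on $[0,2]$. The second follows from $\sup_{I_i}|h-\bar h_i|^2\le2\|h-\bar h_i\|_{L^2(I_i)}\|\dot h\|_{L^2(I_i)}$. For $s<t$ with $s\in I_i$ and $t\in I_j$,
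\[
|h_{s,t}|^2\le3|h_s-\bar h_i|^2+3|h_t-\bar h_j|^2+3(1+t-s)\sum_{i\le l<j}\sigma_l(h)^2 .
\]
With \eqref{eq:coercive} this gives \eqref{eq:gaussvar}. Integrating it gives \eqref{eq:relative}, because $\sigma_l$ occurs only if $s\le l\le t$.

For \eqref{eq:bilinear}, apply Cauchy--Schwarz on each $I_l\times I_{l+n}$. If $n\le1$, the contribution is at most $\kappa(0)\sigma_l(h)\sigma_l(h')$. If $n\ge2$, it is at most $C\kappa(n-1)\sum_{l\le i,j\le l+n}\sigma_i(h)\sigma_j(h')$ by \eqref{eq:chain}. A given pair $i,j$ occurs only for $n\ge|i-j|$, and then for at most $n+1$ values of $l$. Now use \eqref{eq:Jtail}.
\end{proof}

The main work is the following upper bound.

\begin{prop}\label{prop:upper}
Let $\eps\in(0,1)$ and let $\alpha$ be large. For all $N\ge1$, all $0\le s<t\le N$ and all unit vectors $e$, the functional $X=e\cdot x_{s,t}$ satisfies
\[
\hP_{\alpha,N}(X^2)\le(1+\eps)Q^*(X)+\alpha^{-2}(1+t-s).
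\]
\end{prop}

We prove this by induction on $N$, and write $\hP=\hP_{\alpha,N}$. By \eqref{eq:gaussvar}, the induction hypothesis implies
\begin{equation}\label{eq:IH}
\hP_{\alpha,n}(|x_{s,t}|^2)\le d(2C_0+1)\,\alpha^{-1/2}(1+|t-s|)\qquad\text{for all }1\le n<N\text{ and }s,t\in[0,n].
\end{equation}
This is all that we use of it. For $N=1$ it is vacuous.

\subsection{Large increments are rare}

Fix $\eta\in(0,1)$. Let $m_i$ be the least integer $m\ge0$ with $\|x\|_i\le(m+1)\eta$.

\begin{lemma}\label{lem:peierls}
Assume \eqref{eq:IH}. For large $\alpha$ and all integers $n_1,\dots,n_N\ge0$,
\[
\hP(m_i\ge n_i\text{ for all }i)\le\exp\Big(-c\alpha^{1/4}\sum_in_i\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an exponential moment.} Put
\[
Y_i=\int_{I_i^+}\!\int_{I_i^+}\min(|x_{s,t}|^2,1)\de s\de t,\qquad O_i=\sup_{s,t\in I_i^+}|x_{s,t}|,\qquad\zeta_i=\sqrt\alpha\,Y_i+O_i .
\]
We claim that, for every $S\subset\{1,\dots,N\}$,
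\begin{equation}\label{eq:expmoment}
\hP\Big(\exp\Big(c_1\sqrt\alpha\sum_{i\in S}\zeta_i\Big)\Big)\le\ee^{C_1\sqrt\alpha|S|}.
\end{equation}
By Cauchy--Schwarz it suffices to treat non-empty sets $S$ whose elements have the same parity. Let $E=\bigcup_{i\in S}I_i^+$. The components of $[0,N]\setminus E$ have integer lengths less than $N$. Let $H'$ be the part of $H$ coming from pairs $s,t$ in a common component, and set $Z=\PP(\ee^{-H})$ and $Z'=\PP(\ee^{-H'})$.

Define a law $\nu$ by concatenating independent pieces. On a component of length $n$ use $\hP_{\alpha,n}$. On each cell of $E$ use the process $\mathrm dy=-\sqrt\alpha\,y\de t+\mathrm dB$ started at $0$. This process has second moments at most $d/(2\sqrt\alpha)$, and its relative entropy with respect to Wiener measure is at most $d\sqrt\alpha/4$. All pieces are centred, so \eqref{eq:IH} gives $\nu(|x_{s,t}|^2)\le C\alpha^{-1/2}(1+|t-s|)$. Only pairs for which the interval between $s$ and $t$ meets $E$ contribute to $H-H'$, and $U(x,t)\le\frac12\kappa(t)|x|^2$. Therefore $\nu(H-H')\le C\sqrt\alpha|S|\int(1+t)^2\kappa$. Jensen's inequality now yields
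\[
\log Z\ge\log Z'-\nu(H-H')-\tfrac d2\sqrt\alpha|S|\ge\log Z'-C\sqrt\alpha|S| .
\]
On the other hand, $H\ge H'+c_0\alpha\sum_{i\in S}Y_i$. By independence of Brownian increments, \eqref{eq:expmoment} follows once we show, with $\beta^2=c_0\alpha/2$, that
\begin{equation}\label{eq:wiener}
\PP\big(\exp(\tfrac12\beta O_i-\beta^2Y_i)\big)\le4\ee^{2(1+d)\beta}.
\end{equation}
For a Brownian motion $B$ started at $0$ and $t\le2$, It\^o's formula gives $\sqrt{1+|B_t|^2}\le1+d+\mathcal M_t$. Here $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_t\le\int_0^t\min(|B|^2,1)$. The variable $\sup_t(\beta\mathcal M_t-\beta^2\langle\mathcal M\rangle_t)$ exceeds $y$ with probability at most $\ee^{-2y}$. Hence, for $t\le2$,
\[
\EE\exp\Big(\beta\sup_{[0,t]}|B|-\beta^2\int_0^t\min(|B|^2,1)\Big)\le2\ee^{(1+d)\beta}.
\]
To get \eqref{eq:wiener}, use Jensen's inequality in the variable $s$ of $Y_i$, and apply the last bound to the two independent Brownian motions running forwards and backwards from time $s$.

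\emph{Step 2: calm cells.} Let $\zeta_i'=\zeta_i\mathbf 1\{\zeta_i>2C_1/c_1\}$. Decompose according to the set of $i\in S$ with $\zeta_i'\ne0$, and apply \eqref{eq:expmoment} to that set. This gives
\begin{equation}\label{eq:expmoment2}
\hP\Big(\exp\Big(\tfrac12c_1\sqrt\alpha\sum_{i\in S}\zeta_i'\Big)\Big)\le2^{|S|}.
\end{equation}
Call $i$ \emph{calm} if $\sum_{j\in V}\zeta_j'\le\alpha^{-1/4}|V|$ for every interval of indices $V$ containing $i$. Since $\sigma_i(x)^2\le\max(1,O_i^2)Y_i$ and $\sigma_i(x)\le2O_i$, we have $\sigma_i(x)\le C\alpha^{-1/4}+2\zeta_i'$. By \eqref{eq:chain}, a calm index $i$ therefore satisfies
\begin{equation}\label{eq:calm}
\|x-\bar x_i\|_{L^2(I_j)}\le C\alpha^{-1/4}(1+|i-j|)\qquad\text{for all }j.
\end{equation}
Suppose that no $i\in S$ is calm. Choose a violating interval for each $i\in S$, and let $V$ be their union. A minimal subfamily with the same union covers each index at most twice, so $\sum_{j\in V}\zeta'_j\ge\frac12\alpha^{-1/4}|V|$. The set $V$ is determined by how far it extends to the left and to the right of each point of $S$. Hence there are at most $4^n$ possible sets $V$ of size $n$. By \eqref{eq:expmoment2}, for $S\neq\emptyset$,
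\begin{equation}\label{eq:notcalm}
\hP(\text{no }i\in S\text{ is calm})\le\sum_{n\ge|S|}8^n\ee^{-c_1\alpha^{1/4}n/4}\le\ee^{-c\alpha^{1/4}|S|}.
\end{equation}

\emph{Step 3: excursions in calm cells.} We show that, if the elements of $S$ have the same parity,
\begin{equation}\label{eq:spike}
\hP(\text{every }i\in S\text{ is calm and has }m_i\ge1)\le\ee^{-c\sqrt\alpha|S|}.
\end{equation}
Put $\tau=\alpha^{-1/4}$ and $\theta=C_2\eta^{-2}\alpha^{-1/2}$, with $C_2$ a large constant. Let $i$ be calm with $m_i\ge1$. Then $|x_{t_0}-\bar x_i|>\eta/2$ for some $t_0\in I_i$. By \eqref{eq:calm} and Markov's inequality, some $t_1\in I_i$ with $|t_1-t_0|\le\theta$ has $|x_{t_1}-\bar x_i|\le\eta/4$. For the same reason, at least a quarter of the pairs $(a,b)\in[t_0-2\tau,t_0-\tau]\times[t_0+\tau,t_0+2\tau]$, in area, have both of the following properties:
\begin{enumerate}
\item[(i)] $|x_t-\bar x_i|^2\le C\alpha^{-1/4}$ for $t\in\{a,b\}\cap[0,N]$;
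\item[(ii)] $|x_{s,t}|>\eta/4$ for some $s,t\in[a,b]\cap[0,N]$ with $|t-s|\le\theta$.
\end{enumerate}
By Fubini's theorem we may therefore fix deterministic pairs $(a_i,b_i)$, $i\in S$, at the price of a factor $(C/\tau^2)^{|S|}$. The intervals $E_i=[a_i,b_i]\cap[0,N]$ lie within $2\tau$ of $I_i$, have lengths in $[\tau,4\tau]$, and are disjoint. It remains to estimate the event $\mathcal E$ that each $i\in S$ is calm and satisfies (i) and (ii) for $(a_i,b_i)$.

Condition on the path outside $E=\bigcup_iE_i$, modulo constants. Under $\PP$, the pieces on the $E_i$ are then independent Brownian bridges, except that a piece containing $0$ or $N$ is a Brownian motion started from its inner end. Call their joint law $\mathbb B$. Under $\hP$, the conditional law has density $\ee^{-H_E}/\mathbb B(\ee^{-H_E})$ with respect to $\mathbb B$. Here $H_E\ge0$ is the part of $H$ with $s\in E$ or $t\in E$. We claim that
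\begin{equation}\label{eq:localZ}
\mathbb B(\ee^{-H_E})\ge\ee^{-C\alpha^{1/4}|S|}\qquad\text{on }\mathcal E .
\end{equation}
Fix $x\in\mathcal E$. On $E_i$ let $f$ equal $\bar x_i$, except within distance $\alpha^{-1/2}$ of a pinned end, where it interpolates linearly to the boundary value. By (i), $\int_{E_i}|\dot f|^2\le C\alpha^{1/4}$. The standard small ball estimate and the Cameron--Martin formula show that
\[
\mathbb B\Big(y:\ \sup_E|y-f|\le\alpha^{-1/4}\Big)\ge\exp\Big(-\frac12\int_E|\dot f|^2-C\tau\sqrt\alpha\,|S|\Big)\ge\ee^{-C\alpha^{1/4}|S|}.
\]
Extend such a $y$ by $x$ outside $E$. Then $\int_{E_i}|y-\bar x_i|^2\le C\alpha^{-3/4}$ for $i\in S$. Together with \eqref{eq:calm} this gives $\|y-x\|_{L^2(I_j)}\le C\alpha^{-1/4}$ for all $j$. So \eqref{eq:calm} also holds for $y-\bar x_i$, with a larger constant. Therefore
\begin{align*}
H_E(y)&\le2\alpha\sum_{i\in S}\int_{E_i}\!\int_0^N\kappa(|t-s|)\big(|y_t-\bar x_i|^2+|y_s-\bar x_i|^2\big)\de s\de t\\
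&\le C\alpha\big(\alpha^{-3/4}+\tau\alpha^{-1/2}\big)|S|=2C\alpha^{1/4}|S|,
\end{align*}
which proves \eqref{eq:localZ}.

On $\mathcal E$, the two endpoints of each bridge differ by at most $\eta/8$, by (i). This property and the inequality in \eqref{eq:localZ} depend only on the path outside $E$. When both hold, the Brownian modulus of continuity estimate bounds the conditional probability that (ii) holds for all $i\in S$ by
\[
\ee^{C\alpha^{1/4}|S|}\big(C\theta^{-1}\ee^{-c\eta^2/\theta}\big)^{|S|}.
\]
Since $\eta^2/\theta=\eta^4\sqrt\alpha/C_2$, we obtain \eqref{eq:spike}.

\emph{Step 4: conclusion.} Let $S=\{i:n_i\ge1\}$ and $n=\sum_in_i$. If $|S|\le c_1\eta n/(2C_1)$, the lemma follows from \eqref{eq:expmoment}, because $\zeta_i\ge\eta m_i$. Otherwise $|S|\ge cn$. Either at least half of the indices in $S$ are not calm, or at least a quarter of them are calm and of one parity. Apply \eqref{eq:notcalm} and \eqref{eq:spike}, with a union bound over subsets of $S$.
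\end{proof}

\subsection{Integrating out the small increments}

We first make the energy convex. Let $\chi:\R^d\to[0,1]$ be smooth and even, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For an integer $R\ge1$ and $r_0\in(0,1)$, set
\[
\tilde U(x,t)=\begin{cases}\chi(x/r_0)U(x,t)+\frac12(1-\chi(x/r_0))\,x\cdot A(t)x,&t\le R,\\ U(x,t),&t>R.\end{cases}
\]
Let $\tilde H\ge0$ be the corresponding energy, and put $\tilde Q_x(h,h')=\int\dot h\cdot\dot h'+D^2\tilde H(x)(h,h')$. By Taylor's formula, $\|\nabla^2\tilde U(x,t)\|\le C\kappa(t)$ and
\[
\int_0^\infty(1+t^2)\sup_x\|\nabla^2\tilde U(x,t)-A(t)\|\de t\le C\varpi(2r_0)+2\int_R^\infty(1+t^2)\kappa(t)\de t,
\]
with $C$ independent of $R$ and $r_0$. By \eqref{eq:relative} we can fix $R$ and $r_0$, depending on $\eps$ but not on $\alpha$ or $N$, such that
\begin{equation}\label{eq:convex}
\tilde Q_x(h,h)\ge(1-\eps/2)\,Q(h)\qquad\text{for all }x\text{ and }h.
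\end{equation}
From now on $\eta=r_0/(R+1)$.

We describe a path by its increments $\xi_i=(x_{i-1,i-1+t})_{t\in[0,1]}$ on the cells, and we give $\xi_i$ the norm $\|x\|_i$. We write $D_i$ for the derivative with respect to $\xi_i$. Condition on $m=(m_1,\dots,m_N)$. Let $\gamma_i$ be the Wiener law of $\xi_i$ conditioned on the value of $m_i$, and let
\[
\mathcal B=\{i:\ m_j\ge1\text{ for some }j\text{ with }|i-j|\le R\}.
\]
Consider a pair $s<t$ with $t-s\le R$. If $[s,t]$ only meets cells with $m_j=0$, then $|x_{s,t}|\le r_0$, so $U$ and $\tilde U$ agree at $x_{s,t}$. Otherwise $x_{s,t}$ is, for almost all $(s,t)$, a function of $\xi_{\mathcal B}=(\xi_i)_{i\in\mathcal B}$. Let $H_{\mathcal B}(\xi_{\mathcal B})$ be the contribution to $H-\tilde H$ of the pairs of this second kind. Then
\[
\hP(\mathrm d\xi\mid m)\propto\ee^{-\tilde H(\xi)-H_{\mathcal B}(\xi_{\mathcal B})}\prod_i\gamma_i(\mathrm d\xi_i).
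\]
By \eqref{eq:Jtail}, for all values of the arguments,
\begin{equation}\label{eq:mixed}
\|D_iD_j\tilde H\|+\|D_iD_jH_{\mathcal B}\|\le C\alpha J(i-j).
\end{equation}
Fix $X=e\cdot x_{s,t}$ as in Proposition \ref{prop:upper}.

\begin{lemma}\label{lem:cov}
Let $\alpha$ be large, and let $\xi_{\mathcal B}$ and $\lambda\in\R$ be arbitrary. Let $\pi\propto\ee^{-\tilde H+\lambda X}\prod_{i\notin\mathcal B}\gamma_i$. Then
\[
\Var_\pi(X)\le(1+\eps)Q^*(X).
\]
If $F,F'$ are $C^1$, with $\|D_kF\|\le f_k$ and $\|D_kF'\|\le f'_k$ everywhere, then
\[
|\Cov_\pi(F,F')|\le C\alpha^2\sum_{k,l}f_k\,J(k-l)\,f'_l .
\]
\end{lemma}

\begin{proof}
For $i\notin\mathcal B$, the measure $\gamma_i$ is Wiener measure restricted to the convex set $\{\|x\|_i\le\eta\}$. Replace these $\xi_i$ by their piecewise linear interpolations on a dyadic grid. Then replace each indicator by $\ee^{-p_i(\xi_i)}$, where $p_i\ge0$ is smooth and convex with bounded Hessian. Variances and covariances converge when these approximations are removed, by dominated convergence. We may thus assume that $\pi\propto\ee^{-\Psi}$ on a finite-dimensional subspace of $\mathcal H$ with inner product $\int\dot h\cdot\dot h'$. The Hessian $\nabla^2\Psi=\tilde Q_x+\sum_i\nabla^2p_i$ is bounded and uniformly positive.

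The Helffer--Sj\"ostrand formula \cite{HS94,NS97} states that $\Cov_\pi(F,F')=\pi(DF'(u))$, where the vector field $u\in H^1(\pi)$ is the solution of
\[
\pi\big(\nabla u:\nabla v+\nabla^2\Psi(u,v)\big)=\pi(DF(v))\qquad\text{for all vector fields }v\in H^1(\pi).
\]
For a set $V$ of indices, let $u^V$ be the path whose derivative is $\dot u$ on the cells in $V$ and zero elsewhere. Then $\nabla u:\nabla u^V\ge0$ and $\nabla^2p_i(u,u^V)\ge0$. Hence
\begin{equation}\label{eq:energy}
\pi\big(\tilde Q_x(u,u^V)\big)\le\pi\big(DF(u^V)\big).
\end{equation}
Take first $F=X$ and $V=\{1,\dots,N\}$. By \eqref{eq:convex},
\[
(1-\eps/2)\pi(Q(u))\le\pi(X(u))\le\big(Q^*(X)\pi(Q(u))\big)^{1/2}.
\]
Since $\pi(X(u))=\Var_\pi(X)$, this is the first claim. It is an instance of the Brascamp--Lieb inequality.

For the second claim we may assume $f\ne0$. Put $a_i=\pi(q_i(u)^2)^{1/2}$, and set $a_i=f_i=0$ outside $\{1,\dots,N\}$. Let $\ell=\lceil\alpha\rceil$, $z\in\Z$, $\ell<n\le2\ell$, and $V=\{i:|i-z|\le n\}$. We have
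\[
\tilde Q_x(u,u^V)=\tilde Q_x(u^V,u^V)+D^2\tilde H(x)(u^V,u^{V^c}).
\]
By \eqref{eq:convex} and \eqref{eq:coercive}, the first term is at least $c\sum_{|i-z|\le\ell}q_i(u)^2$. We bound the second by \eqref{eq:bilinear}. If exactly one of $i,i+1$ lies in $V$, then \eqref{eq:coercive} gives $\sqrt\alpha\,\sigma_i(u^V)\le4\alpha^{1/4}(q_i(u)+q_{i+1}(u))$. For all other $i$ we have $\sqrt\alpha\,\sigma_i(u^V)\le q_i(u)\mathbf 1_V(i)$. The same holds for $V^c$. So \eqref{eq:energy} and Cauchy--Schwarz give
\[
c\sum_{|i-z|\le\ell}a_i^2\le\sum_{i\in V,\,j\notin V}J(i-j)a_ia_j+\sqrt\alpha\sum_{|i-z|\in\{n,n+1\}}\sum_jJ(i-j)a_ia_j+\sum_{i\in V}f_ia_i .
\]
Now average over $n$. A pair $i,j$ occurs in the first sum on the right for at most $|i-j|$ values of $n$. An index $i$ occurs in the second for at most two. With
\[
J_\ell(r)=J(r)\big(\min(1,|r|/\ell)+\sqrt\alpha/\ell\big)\le2J(r),
\]
we obtain $\sum_{|i-z|\le\ell}a_i^2\le C\sum_{|i-z|\le3\ell}a_i\big((J_\ell*a)_i+f_i\big)$. Let $b_z$ and $b_z^+$ be the Euclidean norms of $a$ on $\{|i-z|\le\ell\}$ and $\{|i-z|\le3\ell\}$. By the inequalities of Cauchy--Schwarz and Minkowski,
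\begin{equation}\label{eq:bz}
b_z^2\le Cb_z^+\Big((J_\ell*b^+)_z+\sum_{|i-z|\le3\ell}f_i\Big).
\end{equation}

We compare $b$ with $g_z=\sum_kf_kJ(\ell+|z-k|)$. By \eqref{eq:J}, $g_{z\pm2\ell}\le9g_z$ and $\sum_{|i-z|\le3\ell}f_i\le C\ell^2g_z$. For any $r,r'$, one of $\ell+|r-r'|$ and $|r'|$ is at least $(\ell+|r|)/2$. Hence
\[
\sum_{r'}J_\ell(r')J(\ell+|r-r'|)\le\Big(4\sum_{r'}J_\ell(r')+16\sum_{n\ge\ell}J(n)\Big)J(\ell+|r|).
\]
The bracket tends to zero as $\alpha\to\infty$, so $J_\ell*g\le o(1)g$. The number $\Lambda=\sup_zb_z/g_z$ is finite, since $b$ has finite support, and $b^+\le19\Lambda g$. Thus \eqref{eq:bz} gives $\Lambda^2\le o(1)\Lambda^2+C\ell^2\Lambda$, and so $\Lambda\le C\alpha^2$. It follows that $a_l\le C\alpha^2\sum_kf_kJ(k-l)$. Finally, $|\pi(DF'(u))|\le2\sum_lf'_la_l$ by \eqref{eq:coercive}.
\end{proof}

The effective energy of the remaining variables is
\[
\Phi_0(\xi_{\mathcal B},\lambda)=H_{\mathcal B}(\xi_{\mathcal B})-\log\int\ee^{-\tilde H+\lambda X}\prod_{i\notin\mathcal B}\gamma_i(\mathrm d\xi_i).
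\]
We treat $\lambda$ as one more variable, with index $*$. Then, for $i,j\in\mathcal B$,
\begin{gather*}
D_iD_j\Phi_0=D_iD_jH_{\mathcal B}+\pi(D_iD_j\tilde H)-\Cov_\pi(D_i\tilde H,D_j\tilde H),\\
D_iD_*\Phi_0=-D_iX+\Cov_\pi(X,D_i\tilde H),\qquad D_*^2\Phi_0=-\Var_\pi(X).
\end{gather*}
Let $\mathcal I$ be the set of indices of the cells that meet $[s,t]$, so that $\|D_kX\|\le\mathbf 1_{\mathcal I}(k)$. Fix $v_0\in\mathcal I$ and put
\[
\psi_i=\big(1+|i-v_0|/|\mathcal I|\big)^{-2/3}.
\]
Then $\sum_i\psi_i^2\le C(1+t-s)$, and $\sum_{k\in\mathcal I}J(i-k)\le C\psi_i$ by \eqref{eq:J}. Set $\Gamma=\alpha^5$. For large $\alpha$, Lemma \ref{lem:cov}, \eqref{eq:mixed} and $J*J\le CJ$ show that, for all values of the arguments,
\begin{equation}\label{eq:start}
\|D_iD_j\Phi_0\|\le\Gamma J(i-j),\qquad\|D_iD_*\Phi_0\|\le\Gamma\psi_i,\qquad|D_*^2\Phi_0|\le(1+\eps)Q^*(X).
\end{equation}

\subsection{Integrating out the large increments}

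No convexity is available for the variables $\xi_{\mathcal B}$. We use instead that they are bounded, given $m$, and sparse. Call a set of integers \emph{$L$-separated} if its points are more than $L$ apart.

\begin{lemma}\label{lem:sparse}
Let $L\ge1$, let $\mathcal P\subset\Z$ be $L$-separated, and let $i,j$ be at distance more than $L$ from $\mathcal P$. Then
\[
\sum_{v\in\mathcal P}J(i-v)J(j-v)\le CL^{-1}J(i-j),\qquad\sum_{v\in\mathcal P}J(i-v)\psi_v\le CL^{-1/3}\psi_i .
\]
\end{lemma}

\begin{proof}
By monotonicity, $\sum_{v\in\mathcal P}J(i-v)\le2\sum_{n\ge1}J(nL)\le C/L$, and likewise for $j$. For each $v$, one of $J(i-v)$ and $J(j-v)$ is at most $4J(i-j)$. This proves the first bound.

Let $r=|i-v_0|$. The points with $|v-v_0|\ge r/2$ have $\psi_v\le2\psi_i$, so they contribute at most $C\psi_i/L$ to the second sum. Other points exist only if $r\ge L/2$. They satisfy $J(i-v)\le C/r$ and $\psi_v\le\psi_i(1+r)^{2/3}(1+|v-v_0|)^{-2/3}$. Their contribution is therefore at most
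\[
C\psi_i\,r^{-1/3}\Big(1+\sum_{1\le n\le r/L}(nL)^{-2/3}\Big)\le C\psi_i\big(r^{-1/3}+L^{-1}\big).\qedhere
\]
\end{proof}

Give $v\in\mathcal B$ the weight $\mu_v=m_v+1$, so that $\|x\|_v\le\mu_v$ under $\gamma_v$. The weight $\mu(S)$ of a set is the sum of the weights of its points. An \emph{$L$-component} of a set of integers is a maximal subset whose consecutive gaps are at most $L$. Put
\[
L_k=2^{15k}\,\Gamma^4,\qquad\mathcal B_0=\mathcal B .
\]
For $k=0,1,\dots$, the \emph{clusters of level $k$} are the $L_k$-components of $\mathcal B_k$ of weight at most $2^k$. Removing them from $\mathcal B_k$ gives $\mathcal B_{k+1}$. This partitions $\mathcal B$ into clusters $S_1,\dots,S_p$, which we list in order of non-decreasing level. Let $w_v$ be the weight of the cluster containing $v$, with $w_v=0$ for $v\notin\mathcal B$. All these objects are functions of $m$.

\begin{lemma}\label{lem:elim}
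For large $\alpha$,
\[
\hP(X^2\mid m)\le(1+\eps)Q^*(X)+4\Gamma^2\sum_vw_v^2\psi_v^2 .
\]
\end{lemma}

\begin{proof}
Define $\Phi_n=-\log\int\ee^{-\Phi_{n-1}}\prod_{v\in S_n}\gamma_v(\mathrm d\xi_v)$. For $i,j\in S_{n+1}\cup\dots\cup S_p\cup\{*\}$, let $K^n_{ij}$ be the supremum of $\|D_iD_j\Phi_n\|$ over all arguments. Now $D_iD_j\Phi_n$ is the mean of $D_iD_j\Phi_{n-1}$ minus the covariance of $D_i\Phi_{n-1}$ and $D_j\Phi_{n-1}$. On the domain of integration, $D_i\Phi_{n-1}$ differs from its value at $\xi_{S_n}=0$ by at most $\sum_{v\in S_n}\mu_vK^{n-1}_{iv}$. Hence
\begin{equation}\label{eq:recursion}
K^n_{ij}\le K^0_{ij}+\sum_{l=1}^n\Big(\sum_{v\in S_l}\mu_vK^{l-1}_{iv}\Big)\Big(\sum_{v\in S_l}\mu_vK^{l-1}_{jv}\Big).
\end{equation}
We show by induction on $n$ that, for $i,j\ne*$,
\begin{equation}\label{eq:claim}
K^n_{ij}\le2\Gamma J(i-j),\qquad K^n_{i*}\le2\Gamma\psi_i .
\end{equation}
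For $n=0$ this is \eqref{eq:start}. Let $S$ be a cluster of level $k$ among $S_1,\dots,S_n$. The indices $i$ and $j$ lie in $\mathcal B_k\setminus S$, so they are more than $L_k$ away from $S$. Since $S$ has diameter at most $(2^k-1)L_k$, we have $|i-v'|\le2^k|i-v|$ for all $v,v'\in S$. By \eqref{eq:J},
\[
\sum_{v\in S}\mu_vJ(i-v)\le8^kJ(i-v')\qquad\text{for every }v'\in S .
\]
Choose $v'\in S$ to maximize $J(j-v')$ for the first bound in \eqref{eq:claim}, and to maximize $\psi_{v'}$ for the second. By the induction hypothesis, the term of $S$ in \eqref{eq:recursion} is at most $4\Gamma^216^kJ(i-v')J(j-v')$, respectively $4\Gamma^216^kJ(i-v')\psi_{v'}$. The points $v'$ chosen at level $k$ form an $L_k$-separated set. So Lemma \ref{lem:sparse} gives
\[
\max\Big(\frac{K^n_{ij}}{\Gamma J(i-j)},\frac{K^n_{i*}}{\Gamma\psi_i}\Big)\le1+C\Gamma\sum_{k\ge0}16^kL_k^{-1/3}=1+2C\,\Gamma^{-1/3}\le2 .
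\]
This proves \eqref{eq:claim}. Now \eqref{eq:recursion} with $i=j=*$ yields
\[
K^p_{**}\le(1+\eps)Q^*(X)+4\Gamma^2\sum_{l=1}^p\mu(S_l)^2\max_{v\in S_l}\psi_v^2 .
\]
The function $\ee^{-\Phi_p(\lambda)}$ is a constant multiple of $\hP(\ee^{\lambda X}\mid m)$, so $K_{**}^p$ bounds the conditional variance of $X$. The conditional mean vanishes, because $\hP$ and $m$ are invariant under $x\mapsto-x$.
\end{proof}

\begin{lemma}\label{lem:entropy}
Assume \eqref{eq:IH}. For large $\alpha$ and every $v$, we have $\hP(w_v^2)\le\ee^{-c\alpha^{1/4}}$.
\end{lemma}

\begin{proof}
Let $S$ be a cluster of level $k$ and weight $w$. For $j<k$, an $L_j$-component of $\mathcal B_j$ which is not removed at level $j$ is later removed as a whole. So $S$ is a union of such components, each of weight greater than $2^j$. Hence at most $w2^{-j}$ of the gaps between consecutive points of $S$ exceed $L_j$. For $j\ge k$ none does. The product of all gaps is therefore at most
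\[
L_0^w\prod_{j\ge0}2^{15w2^{-j}}=(2^{30}L_0)^w .
\]
The number of sequences of $n$ positive integers with product at most $y$ is at most $y^2(\sum_{g\ge1}g^{-2})^n\le2^ny^2$. We must also choose the position of $v$ in $S$ and a composition of $w$ into weights. In total there are at most $(CL_0^2)^w$ possibilities for $S\ni v$ together with $(m_i)_{i\in S}$.

Each point of $S$ is within $R\le L_0$ of some $j$ with $m_j\ge1$, and then $j\in S$. Hence $|S|\le(2R+1)\sum_{i\in S}m_i$ and $w\le(2R+2)\sum_{i\in S}m_i$. Lemma \ref{lem:peierls} now gives $\hP(w_v=w)\le(C\alpha^{40}\ee^{-c\alpha^{1/4}})^w$ for $w\ge1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take expectations in Lemma \ref{lem:elim}. By Lemma \ref{lem:entropy}, the error term is at most $C\alpha^{10}\ee^{-c\alpha^{1/4}}(1+t-s)\le\alpha^{-2}(1+t-s)$. None of the largeness conditions on $\alpha$ involved $N$, so the induction closes.
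\end{proof}

\subsection{The lower bound}

This direction is the Cram\'er--Rao inequality. For $h\in\mathcal H$ let $\mathcal S_h=\int\dot h\cdot\mathrm dx+DH(x)(h)$. Gaussian integration by parts gives $\hP(F\mathcal S_h)=\hP(DF(h))$ for $C^1$ functions $F$ with bounded derivative, and also for $F=\mathcal S_h$. By Cauchy--Schwarz, for any $T>0$,
\begin{equation}\label{eq:CR}
\hP\big(DF(h)\big)^2\le\hP(F^2)\Big(\int|\dot h|^2+\alpha\iint h_{s,t}\cdot\hP\big(\nabla^2U(x_{s,t},|t-s|)\big)h_{s,t}\de s\de t\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We now know \eqref{eq:IH} for all $n$. By Chebyshev's inequality, for any $r>0$ we have $\|\hP(\nabla^2U(x_{s,t},|t-s|))-A(|t-s|)\|\le k(|t-s|)$, where
\[
k(t)=\sup_{|x|\le r}\|\nabla^2U(x,t)-A(t)\|+2\kappa(t)\min\Big(1,\frac{C(1+t)}{r^2\sqrt\alpha}\Big).
\]
For $r=\alpha^{-1/8}$, dominated convergence gives $\int(1+t^2)k=o(1)$. By \eqref{eq:relative}, the bracket in \eqref{eq:CR} is then at most $(1+o(1))Q(h)$. Taking $F=X=e\cdot x_{0,N}$ and optimizing over $h$, we get $\hP(X^2)\ge(1-o(1))Q^*(X)$.

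By Proposition \ref{prop:gauss}, $Q^*(X)\ge cN/\alpha$. Since $\eps$ is arbitrary, Proposition \ref{prop:upper} gives $\hP(X^2)\le(1+o(1))Q^*(X)$. The theorem follows from Proposition \ref{prop:gauss}.
\end{proof}

\section{Proof of Theorem \ref{thm:qc}}\label{sec:qc}

As in \cite{MV20}, we expand part of the interaction into a point process of springs. Lower bounds on the intensity of such springs were used in \cite{BP23,BMSV}, and Gaussian domination in \cite{Se24,BSS}. We combine these ideas with a rank-one perturbation identity, in the manner familiar from the Marchenko--Pastur law.

We use the Gaussian correlation inequality \cite{Ro14} in the following form; see \cite[Proposition 2.4]{BSS} and its proof. Call a function (QC) if it is a uniformly bounded pointwise limit of finite products of non-negative symmetric quasi-concave functions. If $\gamma$ is a centred Gaussian measure and $F,F'$ are (QC), then $\gamma(FF')\ge\gamma(F)\gamma(F')$.

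\begin{proof}[Proof of Theorem \ref{thm:qc}]
Let $a$ vanish outside $[0,R]$. Put $\beta=2/\rho^2$ and $w(x)=(1-|x|^2/\rho^2)_+$. For $b=(s,t)\in[0,T]^2$ write $x_b=x_{s,t}$, and let $\nu(\mathrm db)=\alpha\beta^{-1}a(|t-s|)\de s\de t$. The function $u(r,t)-\frac12a(t)\min(r,\rho)^2$ is non-negative and non-decreasing in $r$. Let $H_1$ be the corresponding energy. Replacing $x$ by step functions shows that $\ee^{-H_1}$ is (QC). We have
\[
\hP_{\alpha,T}(\mathrm dx)\propto\ee^{-H_1(x)}\exp\Big(\int w(x_b)\,\nu(\mathrm db)\Big)\PP(\mathrm dx).
\]
Expanding the second exponential writes $\hP_{\alpha,T}$ as a mixture $\EE[\PP_\Pi]$ over finite point configurations $\Pi$ in $[0,T]^2$, where
\[
\PP_\Pi(\mathrm dx)=Z_\Pi^{-1}\,\ee^{-H_1(x)}\prod_{b\in\Pi}w(x_b)\,\PP(\mathrm dx).
\]
The law of $\Pi$ has density proportional to $Z_\Pi$ with respect to the Poisson process of intensity $\nu$. Since $Z_{\Pi\cup\{b\}}/Z_\Pi=\PP_\Pi(w(x_b))$, the Mecke formula gives, for $g\ge0$,
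\begin{equation}\label{eq:mecke}
\EE\sum_{b\in\Pi}g(b,\Pi)=\int\EE\big[\PP_\Pi(w(x_b))\,g(b,\Pi\cup\{b\})\big]\,\nu(\mathrm db).
\end{equation}

For scalar paths $f$ define
\[
Q_\Pi(f)=\int\dot f^2+\beta\sum_{b\in\Pi}f_b^2,\qquad Q(f)=\int\dot f^2+\beta\int f_b^2\,\nu(\mathrm db).
\]
Let $r_\Pi(b)=\sup_ff_b^2/Q_\Pi(f)\le|t-s|$ and $r(b)=\sup_ff_b^2/Q(f)$. Then $\GG_{\alpha,T}(|x_b|^2)=d\,r(b)$. The function $w(x)\ee^{\beta|x|^2/2}$ is non-increasing in $|x|$. So $\PP_\Pi$ has a (QC) density with respect to the Gaussian measure whose coordinates are independent with quadratic form $Q_\Pi$. Apply the correlation inequality to indicators of balls and to $w$. This gives
\begin{equation}\label{eq:gci}
\PP_\Pi(|x_b|^2)\le d\,r_\Pi(b),\qquad\PP_\Pi(w(x_b))\ge\varphi(r_\Pi(b)),
\end{equation}
where $\varphi(y)$ is the mean of $w$ under $N(0,y\,\mathrm{Id})$. On $[0,R]$ we have $\varphi(y)\ge\max(1-dy/\rho^2,\varphi(R))$. Therefore
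\begin{equation}\label{eq:phi}
(1+\beta y)^2/\varphi(y)\le1+Cy\qquad(0\le y\le R).
\end{equation}

Fix $b_0\in[0,T]^2$, and let $f^\Pi$ be the path with $Q_\Pi(f^\Pi,f)=f_{b_0}$ for all $f$. Then $r_\Pi(b_0)=f^\Pi_{b_0}=Q_\Pi(f^\Pi)$. The Sherman--Morrison formula gives
\[
f_b^{\Pi\cup\{b\}}=\frac{f_b^\Pi}{1+\beta r_\Pi(b)}.
\]
Put $\bar f=\EE f^\Pi$, and let $\theta\le R$ be the supremum of $\EE r_\Pi(b)$ over all $b=(s,t)$ with $|t-s|\le R$. By \eqref{eq:mecke} and \eqref{eq:gci},
\[
\bar f_{b_0}=\EE\,Q_\Pi(f^\Pi)\ge\EE\int(\dot f^\Pi)^2+\beta\int\EE\Big[\frac{\varphi(r_\Pi(b))\,(f^\Pi_b)^2}{(1+\beta r_\Pi(b))^2}\Big]\nu(\mathrm db)\ge\frac{Q(\bar f)}{1+C\theta}.
\]
The last step uses Cauchy--Schwarz and \eqref{eq:phi}. Since $\bar f_{b_0}^2\le r(b_0)Q(\bar f)$, we conclude that
\begin{equation}\label{eq:selfimprove}
\frac1d\,\hP_{\alpha,T}(|x_{b_0}|^2)\le\EE\,r_\Pi(b_0)=\bar f_{b_0}\le(1+C\theta)\,r(b_0).
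\end{equation}

Let $T\ge\delta$. The potential $\frac12a(t)|x|^2$ satisfies Assumption \ref{ass:smooth}, so \eqref{eq:gaussvar} and scaling give $r(s,t)\le C(\alpha^{-1/2}+|t-s|/\alpha)$. With $\theta\le R$, \eqref{eq:selfimprove} proves \eqref{eq:qc1}. It also shows that $\theta\le C\alpha^{-1/2}$. Inserting this back into \eqref{eq:selfimprove} proves \eqref{eq:qc2}.

If $T<\delta$ and $f$ has mean zero, then $Q(f)\ge\int\dot f^2+c\alpha T\int f^2\ge\sqrt{c\alpha T}\sup f^2$. Hence $r(0,T)\le C(\alpha T)^{-1/2}$, and \eqref{eq:qc1} follows in this case too.
\end{proof}

\section{Application to Polaron Models}\label{sec:polaron}

Besides Theorem \ref{thm:main} we use two classical tools. One is Ginibre's inequality \cite{Gi70}, in its version for Gaussian measures \cite{FP78}. The other is integration by parts. For earlier path integral bounds on the effective mass, see \cite{Sp87}.

\begin{proof}[Proof of Corollary \ref{cor:polaron}]
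Let $v_n$ be the restriction of $v$ to $\{|k|\le n,\ \omega(k)\ge1/n\}$, with $n$ so large that $v_n\ne0$. We mark the corresponding objects with an index $n$. Then
\[
U_n(x,t)=\frac12\int v_n(k)^2\ee^{-\omega(k)t}(1-\cos k\cdot x)\de k .
\]
The continuous function $U_n(\cdot,1)$ is positive away from $0$ and has positive definite Hessian at $0$. By the Riemann--Lebesgue lemma it has a positive limit at infinity. So Assumption \ref{ass:smooth} holds with $\delta=1$ and $\kappa(t)=n^2\|v\|_2^2\ee^{-t/n}$. Moreover $\mathsf M_n=\Mpek_n\,\mathrm{Id}$ and $\Mpek_n\uparrow\Mpek$. Let $Y=e\cdot x_{0,T}/\sqrt T$, so that $\hP(Y^2)=m_T(\alpha)/(dT)$ by rotation invariance.

\emph{Upper bound.} Consider a measure proportional to $\exp(\int\cos L(x)\,\varrho(\mathrm dL))\PP(\mathrm dx)$, where $\varrho$ is a finite positive measure on linear functionals. Under such a measure, $\Cov(\cos L_1,\cos L_2)\ge0$ for all linear $L_1,L_2$. Indeed, write the covariance as an integral over two independent Brownian paths $x,x'$. The paths $y=(x+x')/2$ and $y'=(x-x')/2$ are independent and identically distributed, and
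\[
\cos Lx+\cos Lx'=2\cos Ly\cos Ly',\qquad\cos Lx-\cos Lx'=-2\sin Ly\sin Ly'.
\]
Expanding the exponential turns the covariance into a sum of integrals of squares.

Interpolating linearly between $W_n$ and $W$ now shows that $\hP(\cos pY)\ge\hP_n(\cos pY)$ for all $p\in\R$. Letting $p\to0$ gives $\hP(Y^2)\le\hP_n(Y^2)$. By Theorem \ref{thm:main}, and then letting $n\to\infty$,
\begin{equation}\label{eq:polupper}
\limsup_{\alpha\to\infty}\ \limsup_{T\to\infty}\ \alpha\,\hP(Y^2)\le1/\Mpek .
\end{equation}

\emph{Lower bound.} We may assume $\Mpek<\infty$. Apply \eqref{eq:CR} to $\hP_n$, with $h_t=te/\sqrt T$ and $F=\sin pY$. Since $\nabla^2U_n(x,t)\le A_n(t)$, the bracket there is at most $1+\alpha\Mpek$. Letting $n\to\infty$ by bounded convergence, we get
\begin{equation}\label{eq:pollower}
p^2\,\hP(\cos pY)^2\le(1+\alpha\Mpek)\,\hP(\sin^2pY).
\end{equation}
As $p\to0$ this gives $\hP(Y^2)\ge(1+\alpha\Mpek)^{-1}$, which completes the proof of the first statement.

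\emph{Effective mass.} Under the additional hypotheses on $\omega$, Dybalski and Spohn \cite[Theorem 3.2]{DS20} show that, as $T\to\infty$, $Y$ converges in law to a centred Gaussian of variance $1/\meff(\alpha)$. By Fatou's lemma and \eqref{eq:polupper}, $\liminf_{\alpha\to\infty}\meff(\alpha)/\alpha\ge\Mpek$. If $\Mpek<\infty$, let first $T\to\infty$ and then $p\to0$ in \eqref{eq:pollower}. This gives $\meff(\alpha)\le1+\alpha\Mpek$.
\end{proof}

\appendix

\section{The Gaussian Variance}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
As in Section \ref{sec:cells}, we take $T=N$ and $\delta=2$. Let $X=e\cdot x_{0,T}$ and $\mathcal V=T/\alpha+\alpha^{-1/2}$. The right-hand side of \eqref{eq:main} is comparable to $\mathcal V$, and $Q^*(X)\le C\mathcal V$ by \eqref{eq:gaussvar}. Put
\[
z=(\alpha\mathsf M)^{-1}e,\qquad\Omega=(2\alpha\mathsf A_T)^{1/2},\qquad\phi_t=\Omega^{-1}\ee^{-t\Omega}e,\qquad h_t=tz+\phi_{T-t}-\phi_t .
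\]
Since $\Omega\ge c\sqrt\alpha$, we have $X(h)=T\,e\cdot z+2e\cdot\Omega^{-1}e+o(\mathcal V)$. This is the expression in \eqref{eq:main}. We will show that
\begin{equation}\label{eq:approx}
Q(h,f)=X(f)+o(\sqrt{\mathcal V})\qquad\text{uniformly over }f\text{ with }Q(f)=1 .
\end{equation}
This suffices. Indeed, let $h^\circ$ solve $Q(h^\circ,\cdot)=X$, so that $Q^*(X)=X(h^\circ)$. By \eqref{eq:approx}, $Q(h-h^\circ)=o(\mathcal V)$. Hence $|X(h-h^\circ)|\le(Q^*(X)Q(h-h^\circ))^{1/2}=o(\mathcal V)$.

Let $Q(f)=1$. By \eqref{eq:chain} and \eqref{eq:coercive},
\begin{equation}\label{eq:fbounds}
\|f-\bar f_1\|_{L^2(I_j)}\le C\sqrt{j/\alpha},\qquad|f_t-\bar f_1|\le C(1+t)\alpha^{-1/4}.
\end{equation}
The same bounds hold for the time reversal of $f$.

For the linear part of $h$ we compute
\[
Q(tz,f)=z\cdot f_{0,T}+2\alpha\int_0^Tr\,z\cdot A(r)\Big(\int_{T-r}^Tf-\int_0^rf\Big)\de r .
\]
The first term is $O(\sqrt{\mathcal V}/\alpha)$. By \eqref{eq:fbounds}, the bracket equals $r(\bar f_N-\bar f_1)+O((1+r)^{3/2}\alpha^{-1/2})$, and $|\bar f_N-\bar f_1|\le C\sqrt{T/\alpha}$. So the second term equals $e\cdot(\bar f_N-\bar f_1)$ up to an error of at most
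\[
C\sqrt{T/\alpha}\int_0^\infty(1+r)^2\kappa(r)\min\Big(1,\sqrt{\frac{1+r}T}\Big)\de r .
\]
This error is $o(\sqrt{\mathcal V})$. For $T\le\alpha^{1/4}$ this holds because $T/\alpha=o(\mathcal V)$, and for $T>\alpha^{1/4}$ because the integral is $o(1)$.

For the boundary layer, write $g=f-\bar f_1$. We have $\ddot\phi=2\alpha\mathsf A_T\phi$ and $\dot\phi_0=-e$. Integration by parts gives
\begin{align*}
Q(\phi,f)=e\cdot g_0+\dot\phi_T\cdot g_T&+2\alpha\int_0^T\phi_t\cdot\Big(\int_0^TA(|t-s|)\de s-\mathsf A_T\Big)g_t\de t\\
&-2\alpha\int_0^T\!\!\int_0^T\phi_t\cdot A(|t-s|)g_s\de s\de t .
\end{align*}
The matrix in brackets has norm at most $2\kappa(0)t$. By \eqref{eq:fbounds}, $\int_0^T\kappa(|t-s|)|g_s|\de s\le C(1+t)\alpha^{-1/2}$. Also $\sqrt\alpha|\phi_t|+|\dot\phi_t|\le C\ee^{-c\sqrt\alpha t}$. Together these give
\[
Q(\phi,f)=e\cdot(f_0-\bar f_1)+O(\alpha^{-1/2}).
\]
By time reversal, $Q(\phi_{T-\cdot},f)=e\cdot(f_T-\bar f_N)+O(\alpha^{-1/2})$. Since $\alpha^{-1/2}=o(\sqrt{\mathcal V})$, combining the three parts of $h$ proves \eqref{eq:approx}.
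\end{proof}

\end{document}
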